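# Scale Invariant Entanglement Negativity in Highly Excited Eigenstates: Sharp Limits and a Solvable Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerics on 20 spins have suggested that, at the many-body localization transition, the logarithmic negativity and mutual information of two blocks become scale invariant when divided by the block size. The first decays exponentially in the ratio of separation to size, and the second as a power law. Here we determine what can survive of this picture in long chains. We prove a sum rule, valid for every state, which forces the height of the mutual information collapse to vanish as the inverse logarithm of the range of sizes. A collapse of the negativity per site is possible, but only through components of vanishing weight. We then show that the picture can hold exactly once the division by block size is dropped. We construct an interacting nearest-neighbour chain in which, for any choice of eigenstate, the averaged negativity decays exponentially, the mutual information decays as an inverse square, and the self entanglement grows logarithmically. All three scaling laws are obtained explicitly.

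---

Entanglement distinguishes the phases of highly excited quantum matter. Thermal eigenstates obey a volume law, while many-body localized (MBL) eigenstates obey an area law [1]. The localized side is increasingly under mathematical control [2]. The transition is not: estimates of its position drift with system size, and its nature is disputed [3]. Exact statements about critical eigenstates are scarce, and mostly concern the entropy of a single block [4].

Gray, Bayat, Pal and Bose [5] probed the transition with two blocks of size $l$ at distance $d=xl$. In the random-field Heisenberg chain with $L=20$ spins, their averaged negativity, mutual information and self entanglement followed

$$
\bar{\mathcal E}/l\approx C_{\mathcal E}\,e^{-x/\lambda},\qquad \bar I/l\approx C_I\,x^{-2},\qquad \bar{\mathcal E}_A\propto\log l, \tag{1}
$$

with $C_{\mathcal E}\approx2$, $\lambda\approx0.45$ and $C_I\approx0.3$. A contrast between exponential and power-law decay is familiar from clean critical ground states [6]. Disordered models behave differently. In random singlet states the two quantities are proportional [7], and at measurement-induced transitions both are power laws [8]. In the critical random Ising chain their ratio depends on $x$ [9]. Can the laws (1) persist to large scales, and can any local Hamiltonian display such a contrast at infinite temperature?

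In this article we answer both questions. The mutual information law in (1) cannot persist in any state. The negativity law can, but it is then unstable to vanishingly small changes of the state, and it contradicts the third law. Every normalization $l^\alpha$ with $0\le\alpha<1$ is attainable, and only $\alpha=0$ among these is compatible with logarithmic self entanglement. We realize that case throughout the spectrum of an interacting chain. To our knowledge this is the first proof of the exponential versus power-law contrast in infinite temperature eigenstates. Our chain has engineered couplings, and we do not determine the true critical behaviour of the Heisenberg model.

## Results

**Setting:** We consider $L$ spins-1/2 with open ends. Blocks $A$ and $B$ have $l$ sites each, and their left ends are $d\ge l$ apart. We use

$$
I_{AB}=S_A+S_B-S_{AB},\qquad \mathcal E_{AB}=\log_2\|\rho_{AB}^{\Gamma}\|_1,
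$$

where entropies are in bits and $\Gamma$ is the partial transpose on $B$. The self entanglement is $\mathcal E_A=\mathcal E_{A\bar A}$. The negativity is additive on tensor products and cannot increase when spins are discarded. For a pure state, $\mathcal E_A$ is twice the logarithm of the sum of the Schmidt coefficients [10].

As in Ref. [5], a bar denotes the average over all placements of the blocks and over an ensemble of states. We write $\bar S_1\le1$ for the mean entropy of one spin.

**A sum rule for mutual information:** The first result needs no assumption about the Hamiltonian.

*Theorem 1.* Fix integers $d_0\ge l_0\ge1$. Put $x=d_0/l_0$, $l_k=2^kl_0$, $d_k=2^kd_0$ and $w_k=(L-l_k-d_k+1)/L$. For every ensemble of states,

$$
\sum_k w_k\,\frac{\bar I(l_k,d_k)}{l_k}\le 2x\,\bar S_1, \tag{2}
$$

where the sum runs over all $k\ge0$ for which the blocks fit. If $\bar I/l\ge C$ on $m\ge3$ successive scales, then $C\le 2x\bar S_1/(m-2)$.

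*Proof.* Place copies of the state side by side along $\mathbb Z$. Let $\mathsf S(n)$ be the entropy of $n$ consecutive spins, averaged over the $L$ inequivalent positions and the ensemble. Define $\mathsf I(l,d)$ likewise. Both blocks lie in one copy for $L-l-d+1$ of the positions, so $\mathsf I(l_k,d_k)\ge w_k\bar I(l_k,d_k)$.

Extending both blocks to length $d$ cannot reduce their mutual information, and it makes them adjacent. Thus $\mathsf I(l,d)\le 2\mathsf S(d)-\mathsf S(2d)$, which gives

$$
\frac{\mathsf I(l_k,d_k)}{l_k}\le2x\left[\frac{\mathsf S(d_k)}{d_k}-\frac{\mathsf S(d_{k+1})}{d_{k+1}}\right]. \tag{3}
$$

The right side telescopes, and $0\le\mathsf S(n)/n\le\bar S_1$ by subadditivity. This proves (2). Finally, $1-w_k\le(l_k+d_k)/L$, which is at most one and halves at each step down in scale. Any $m$ successive weights therefore sum to at least $m-2$. ∎

The subextensivity of the information between adjacent blocks is classical [11], and related decompositions by scale underlie the information lattice [12]. Equation (2) is a finite-size form for separated blocks and the averaging of Ref. [5]. It shows that $\bar I/l$ has no nonzero scaling function, however the disorder strength is tuned with $L$.

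The failure comes early. Strong subadditivity makes $\mathsf S$ concave, and a non-negative concave sequence is non-decreasing. Hence $\mathsf I(n,n)\le\mathsf S(n)$. Combining this at $n=32$ with (3) gives

$$
\frac12\sum_{k=0}^{4}w_k\frac{\bar I(2^k,2^k)}{2^k}+w_5\frac{\bar I(32,32)}{32}\le1 .
$$

A collapse at height $0.3$ makes the left side $0.3\,(3.5-91.5/L)$, which exceeds one for $L\ge600$. No state of such a chain can sustain that collapse over $l=1,2,4,\dots,32$.

The constant in (2) is optimal at $x=1$. Draw $r\in\{1,\dots,R\}$ with probability $1/(Zr)$, where $Z=\sum_{r\le R}1/r$. Cut the chain into segments of $2r$ sites, and join each site in the first half of a segment to the site $r$ further on by a Bell pair. For $2l\le R$ and $L/R\to\infty$,

$$
\frac{\bar I(l,l)}{l}\simeq\frac1{Zl}\sum_{r\le 2l}\frac{\min(r,2l-r)}{r}=\frac2Z\sum_{r=l+1}^{2l}\frac1r .
$$

This is asymptotic to $2/\log_2R$ for $1\ll l\le R/2$, and so saturates the bound.

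For a pure state on a ring with $L$ a power of two, the same telescoping is an identity. A collapse over all dyadic sizes then has height exactly $2\bar S_1/\log_2L$. At $L=20$ this expression is $0.46\,\bar S_1$, comparable to the fitted $C_I$. Our bounds therefore conflict only with the extrapolation of the data of Ref. [5].

**Extensive negativity:** The first and third laws in (1) cannot both persist, since $\mathcal E_{AB}\le\mathcal E_A$. The first law on its own is subtler, because negativity is sensitive to rare components of a state. Define $\mathcal E^\epsilon_{AB}$ as the smallest negativity among states $\rho'$ with fidelity $\|\sqrt{\rho'}\sqrt{\rho_{AB}}\|_1^2\ge1-\epsilon$.

*Theorem 2.* (a) For $0<\epsilon\le1/2$, every state satisfies $\mathcal E^\epsilon_{AB}\le(I_{AB}+2)/(2\epsilon)$. Consequently

$$
\sum_kw_k\frac{\bar{\mathcal E}^\epsilon(l_k,d_k)}{l_k}\le\frac{x\bar S_1+2/l_0}{\epsilon}. \tag{4}
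$$

(b) Let $F(x)=Ce^{-x/\lambda}$ with $C(1+1/\lambda)e^{-1/\lambda}\le1$. There is a mixed state within trace distance $1/L$ of a product state for which every pair of blocks satisfies

$$
lF(d/l)-4\log_2L\le\mathcal E_{AB}\le lF(d/l)+1. \tag{5}
$$

*Proof of (a).* We use the quantum substate theorem [13]. If $S(\rho\|\sigma)$ is finite, some state $\rho'$ has fidelity at least $1-\epsilon$ with $\rho$ and obeys

$$
\rho'\le\beta\sigma,\qquad \beta=(1-\epsilon)^{-1}\,2^{[S(\rho\|\sigma)+1]/\epsilon}.
$$

Take $\rho=\rho_{AB}$ and $\sigma=\rho_A\otimes\rho_B$, so that $S(\rho\|\sigma)=I_{AB}$. With inverses taken on the support, put $Y=\sigma^{-1/4}\rho'\sigma^{-1/4}$. Then

$$
\|Y\|_2^2=\mathrm{Tr}\big[\rho'\,\sigma^{-1/2}\rho'\sigma^{-1/2}\big]\le\beta .
$$

Because $\sigma$ is a product, $\rho'^{\,\Gamma}=\tau^{1/4}Y^\Gamma\tau^{1/4}$ with $\tau=\rho_A\otimes\rho_B^T$. Partial transposition preserves the 2-norm, so Hölder's inequality gives

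$$
\|\rho'^{\,\Gamma}\|_1\le\|\tau^{1/4}\|_4^2\,\|Y\|_2\le\sqrt\beta .
$$

Thus $\mathcal E^\epsilon_{AB}\le\frac12\log_2\beta\le(I_{AB}+2)/(2\epsilon)$, and (4) follows from (2). This step extends the bound $\mathcal E\le I/2$ known for flat spectra [14].

*Proof of (b).* Write $G(m,D)=mF(D/m)$. There are at most $L^3$ placements of two blocks of size $m$ at distance $D\ge m$. For each, take the state that joins the blocks site by site with Bell pairs and has all other spins up. Give it weight $L^{-4}2^{G(m,D)-m}$. Since $F\le1$ on $x\ge1$, these weights sum to at most $1/L$. The all-up state receives the rest.

Let $\Phi$ be the maximally entangled state of $A$ and $B$. Testing $\rho_{AB}^\Gamma$ against the swap operator gives

$$
\|\rho_{AB}^\Gamma\|_1\ge2^l\langle\Phi|\rho_{AB}|\Phi\rangle\ge L^{-4}2^{G(l,d)},
$$

which is the lower bound.

For the upper bound, use the triangle inequality. Components with no Bell pair linking $A$ to $B$ contribute at most one in total. A component with $N\ge1$ linking pairs contributes $L^{-4}2^{N-m+G(m,D)}$, where $N\le m$ and $N\le l-|D-d|$. The hypothesis on $C$ gives $\partial_mG\le1$ for $m\le D$, so $N-m+G(m,D)\le G(N,D)$. Also $N\le l$ and $D/N\ge d/l$, so $G(N,D)\le G(l,d)$. Hence $\|\rho^\Gamma_{AB}\|_1\le1+2^{G(l,d)}$. ∎

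Taking $\epsilon=m^{-1/2}$ in (4) shows that a collapse over $m$ scales is destroyed by a change of fidelity that vanishes as $m$ grows. Part (b) shows that this smoothing cannot be omitted. The fitted constants in (1) give $C_{\mathcal E}(1+1/\lambda)e^{-1/\lambda}\approx0.70$. The reported negativity law therefore holds, for all $l\gg\log L$, in a state that is asymptotically indistinguishable from a product state. By itself it does not certify criticality.

**A solvable chain:** We now drop the division by $l$. Consider the interacting Ising chain [15]

$$
H=\sum_{i=1}^{L-1}\left(J_i\sigma^z_i\sigma^z_{i+1}+K_i\sigma^x_i\sigma^x_{i+1}\right)+\sum_{i=1}^Lh_i\sigma^x_i . \tag{6}
$$

For $\kappa>0$ and $0<s<1$, put $t=1/\min(s,1-s)$ and define

$$
\phi(s)=4\kappa\,e^{-\kappa(t+2)}\Big(\frac2{t+1}\Big)^{4\kappa},\qquad c=2\int_0^1\phi(s)\,ds. \tag{7}
$$

*Theorem 3.* For each $\kappa>0$ there is a distribution of couplings in $(0,1]$ for which $H$ is almost surely non-degenerate and the following holds. Select one eigenstate in each sample, by any rule. As $l\to\infty$ with $L/l\to\infty$ and $d/l\to x>1$,

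$$
\bar{\mathcal E}\to f(x)=2\int_x^{x+1}\frac{dy}{y(y-1)}\int_0^{1/y}(1-sy)\,\phi(s)\,ds, \tag{8}
$$

$$
\bar I\to c\,\ln\frac{x^2}{x^2-1},\qquad\qquad \frac{\bar{\mathcal E}_A}{\ln l}\to c. \tag{9}
$$

At large $x$, $f(x)$ is asymptotically proportional to $x^{-5-4\kappa}e^{-\kappa x}$, while the mutual information decays as $c/x^2$.

The proof occupies the next four subsections. We choose a random pattern of three-spin resonances, build a Hamiltonian whose eigenstates follow it, reduce their entanglement to counting, and average.

**The resonance pattern:** A *triple* is a set $\{i,i+u,i+u+v\}\subset\mathbb Z$ with $u,v\ge1$. Its *hull* is the interval it spans, and its *rank* is $\min(u,v)$. Place on each triple an independent Poisson number of candidates, with mean $4\kappa/(u+v)^3$. A candidate *survives* if no other candidate of equal or higher rank has a site in its hull. This is a hard-core thinning of Matérn type [16].

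On the chain, the *clusters* are the survivors contained in it, together with all remaining single sites. A single site is its own hull. If $T$ and $T'$ are survivors and $T$ has the lower or equal rank, the hull of $T$ avoids $T'$. It then lies outside the hull of $T'$ or inside one of its two gaps. Hulls are therefore nested or disjoint, and each is a union of clusters.

Consider a triple of rank $r$ whose hull has $n=u+v+1$ sites. A triple with gaps $u',v'$ has $n+\min(n,u')+\min(n,v')$ translates that meet this hull. The probability that the given triple is a survivor is thus

$$
q(u,v)=\frac{4\kappa\,e^{-M}}{(u+v)^3},\qquad M=4\kappa\sum_{u',v'\ge r}\frac{n+\min(n,u')+\min(n,v')}{(u'+v')^3}.
$$

As $r\to\infty$ with $n/r\to t$,

$$
M\to4\kappa\int_1^\infty\!\!\int_1^\infty\frac{t+2\min(t,a)}{(a+b)^3}\,da\,db=\kappa(t+2)+4\kappa\ln\frac{t+1}2 .
$$

Hence, when $u,v\to\infty$ with $u/(u+v)\to s$,

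$$
(u+v)^3q(u,v)\to\phi(s),\qquad\text{and always}\quad(u+v)^3q(u,v)\le4\kappa. \tag{10}
$$

The candidates follow a pure power law. The exponential in $\phi$ arises from exclusion: a lopsided triple needs about $t$ consecutive stretches of length $r$ to be free of rivals.

**Couplings and eigenstates:** The *cat states* of a cluster are $(|z\rangle\pm|\bar z\rangle)/\sqrt2$, where $z$ is a $\sigma^z$ configuration and $\bar z$ is its flip. We choose couplings so that every eigenstate has the form

$$
\psi=\Big(\prod_WU_W\Big)\psi_0,\qquad\|U_W-1\|\le2^{-|W|^2}. \tag{11}
$$

Here $\psi_0$ is a product of cat states, and $W$ runs over the hulls of the surviving triples and the whole chain. The unitary $U_W$ acts on $W$, and larger hulls act later. Hierarchical couplings have been used before to engineer planar singlet ground states [17] and solvable critical phases with mirror resonances [18].

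Each coupling will be a scale times an independent uniform number in $[1/2,1]$. The scale depends only on the pattern and on couplings fixed earlier. Given the pattern, the couplings then have a joint density, so any nonzero polynomial in them is almost surely nonzero. Applied to discriminants, this gives two facts.

(i) A sum of Hamiltonians (6) on disjoint intervals is almost surely non-degenerate, because it is so at $J=K=0$, $h_i=2^i$.

(ii) Suppose all $J_i$ in an interval have been switched on. Each sector of the parity $P=\prod_i\sigma^x_i$ of that interval is then almost surely non-degenerate, because it is so at $h=K=0$, $J_i=2^i$.

We also need a perturbation estimate. Let $H_0$ have level spacings at least $\Delta$, and let $\|V\|\le\Delta/4$. An eigenvector $\chi'$ of $H_0+V$ obeys $\|(H_0-E)\chi'\|\le2\|V\|$, where $E$ is the corresponding level of $H_0$. With a suitable phase, $\chi'$ is therefore within $3\|V\|/\Delta$ of the unperturbed eigenvector.

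On $n\ge3$ spins, let $V$ consist of at most $3n$ couplings at scale $4^{-n^2}\Delta$. Bounding the operator norm by the 2-norm, the eigenbasis rotates by a unitary $U$ with

$$
\|U-1\|\le9n\,2^{n/2}\,4^{-n^2}\le\tfrac12\,2^{-n^2}. \tag{12}
$$

We always use this scale, with $\Delta$ capped at one.

The construction is inductive. Single-site clusters receive a field at scale one, and their eigenstates are cat states. Now let $T$ be a triple whose hull $W$ has $n$ sites. The set $W\setminus T$ is tiled by smaller hulls. Their Hamiltonians sum to an operator $H_0$ on $W\setminus T$, which is non-degenerate by (i). Its eigenvectors $\chi_\mu$ therefore have definite parity.

First switch on all missing $J_i$ in $W$, and all missing $K_i$ in $W$ that do not touch $T$. Take $\Delta$ to be the smallest spacing of $H_0$. The configuration $z$ of $T$ is conserved. In each sector the eigenvectors are $|\chi_\mu(z)\rangle|z\rangle$, with $\chi_\mu(z)$ close to $\chi_\mu$. Choosing one $z$ from each pair $\{z,\bar z\}$, the vectors

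$$
\tfrac1{\sqrt2}(1\pm P)\,|\chi_\mu(z)\rangle|z\rangle
$$

form an orthonormal eigenbasis of definite parity. They are equally close to the products of $\chi_\mu$ with the cat states of $T$, so (12) applies.

Next switch on the remaining couplings in $W$. Take $\Delta$ to be the smallest spacing within a parity sector, which is positive by (ii). Parity is conserved, so (12) applies again. The two rotations compose to $U_W$. By (i), the resulting Hamiltonian has no other eigenvectors.

If the chain is not itself a hull, join its maximal hulls in one last step at the same kind of scale, and count the chain as a hull. This proves (11).

The infinite chain remains connected. Consider survivors with rank in $[r,2r]$ and $u+v\le5r$ whose hull covers a given bond. By (10), their expected number tends to a positive constant as $r\to\infty$. There are at most four of them, since nested spans differ by at least $r$. So with positive probability the bond is covered by survivors of arbitrarily high rank. This is a tail event for the candidates ordered by rank, and hence has probability one. As the chain grows in both directions, the couplings therefore settle to a stationary sequence with no zero entries.

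**Entanglement by counting:** Let $N_{AB}$ count the triples that lie in $A\cup B$ and meet both blocks. Let $\Pi_{AB}$ count the pairs of sites $i\in A$, $j\in B$ that belong to the same triple. We evaluate $\psi_0$ by cluster counting, as in Ref. [9].

A triple counted by $N_{AB}$ contributes $\mathcal E=1$, $I=2$ and two pairs. A triple with one site in each block and one outside leaves a separable state, and contributes $\mathcal E=0$, $I=1$ and one pair. Thus $\psi_0$ has

$$
\mathcal E_{AB}=N_{AB},\qquad I_{AB}=\Pi_{AB},\qquad\mathcal E_A=\tfrac12\Pi_{A\bar A}. \tag{13}
$$

We now transfer this to $\psi$. Let $g=d-l\ge1$. The hulls that meet both blocks are nested and have distinct sizes, all at least $g+2$. Omitting their unitaries from (11) changes $\psi$ in norm by at most $\delta=2^{-g^2}$.

The resulting state is a product over the triples of the omitted hulls and over the maximal remaining hulls. Each remaining hull misses $A$ or $B$, and so contributes nothing to either quantity. The first two identities in (13) therefore hold exactly for this state.

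Use $\|X^\Gamma\|_1\le2^l\|X\|_1$ and $\|\rho^\Gamma\|_1\ge1$ for the negativity, and the Fannes–Audenaert inequality [19] for the three entropies. For every eigenstate this gives

$$
|\mathcal E_{AB}-N_{AB}|\le\frac{2^{l+1}\delta}{\ln2},\qquad|I_{AB}-\Pi_{AB}|\le4l\delta+3h_2(\delta),
$$

where $h_2$ is the binary entropy. Both errors vanish as $l\to\infty$ at fixed $x>1$.

For the self entanglement, only hulls that straddle an end of $A$ matter. The others act first, and locally. At most two hulls of each size $n\ge3$ straddle an end.

Expand such a unitary in Pauli strings as $U_W=1+\sum_Qe_QQ$. By Cauchy–Schwarz, $\sum_Q|e_Q|\le2^{n-n^2}$. The sum of Schmidt coefficients is a norm on state vectors, and Pauli strings preserve it. So $U_W$, and likewise $U_W^\dagger$, increases it by a factor of at most $1+2^{n-n^2}$. Therefore

$$
\left|\mathcal E_A-\tfrac12\Pi_{A\bar A}\right|\le4\sum_{n\ge3}\log_2\big(1+2^{n-n^2}\big)<0.1 .
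$$

**Scaling functions:** It remains to average the counts. On $\mathbb Z$, two sites at distance $r$ share a triple with probability

$$
p(r)=2\sum_vq(r,v)+\sum_{u+v=r}q(u,v).
$$

By (10), dominated convergence and the symmetry $\phi(s)=\phi(1-s)$,

$$
r^2p(r)\to2\int_0^1s\,\phi(s)\,ds+\int_0^1\phi(s)\,ds=c .
$$

Consequently

$$
\langle\Pi_{AB}\rangle\to c\int_0^1da\int_x^{x+1}\frac{dy}{(y-a)^2}=c\ln\frac{x^2}{x^2-1},
$$

$$
\tfrac12\langle\Pi_{A\bar A}\rangle=\sum_rp(r)\min(r,l)=(c+o(1))\ln l .
$$

For $N_{AB}$, reflection symmetry lets us place two sites in $A$ and double the result. In units of $l$, let the outer sites be $a\in(0,1)$ and $y\in(x,x+1)$, and let the middle site be $a+s(y-a)$. The summand is bounded because $y-a\ge x-1$. By (10), the sum converges to an integral with measure $\phi(s)(y-a)^{-2}\,ds\,da\,dy$.

The middle site lies in $A$ when $a<(1-sy)/(1-s)$, which requires $s<1/y$. Then

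$$
\int_0^{(1-sy)/(1-s)}\frac{da}{(y-a)^2}=\frac{1-sy}{y(y-1)},
$$

and (8) follows. The inner integral in (8) equals $\int_y^\infty(t-y)\,t^{-3}\phi(1/t)\,dt$. This is asymptotic to $\kappa^{-2}y^{-3}\phi(1/y)$, which gives the stated tail of $f$.

Finally, the finite chain omits the triples that leave it, and this can only lower the counts. For blocks at distance $D$ from both ends, the expected number of omitted triples that meet them is $O(l/D)$, because $p(r)=O(r^{-2})$. The ends therefore do not affect the limits when $L/l\to\infty$. This completes the proof of Theorem 3. ∎

**Pure exponentials and other normalizations:** The power-law prefactor in $f$ can be removed. Deleting survivors independently, with a probability that depends on their shape, replaces $\phi$ by any smaller symmetric piecewise continuous function. Equations (8) and (9) are otherwise unchanged.

Given $\lambda>0$, take $\kappa<1/\lambda$ and $x_0=\max(2,1+4\lambda)$. For $y\ge x_0$, choose

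$$
\phi_*(1/y)=\eta\,y^3\,\frac{d^2}{dy^2}\Big[y(y-1)e^{-y/\lambda}\Big].
$$

This is non-negative, and it lies below $\phi$ for small $\eta>0$. The inner integral in (8) has second derivative $\phi_*(1/y)/y^3$ and vanishes at infinity, so it equals $\eta\,y(y-1)e^{-y/\lambda}$. Hence

$$
f(x)=2\eta\lambda\,(1-e^{-1/\lambda})\,e^{-x/\lambda}\qquad(x\ge x_0).
$$

Any decay length can be obtained in this way, including $\lambda=0.45$.

At the level of states, every normalization $l^\alpha$ with $0<\alpha<1$ also occurs. Give the candidates mean $(u+v)^{\alpha-3}\phi(u/(u+v))$, keep those that share no site with another candidate, and place a cat state on each.

The mean number $\nu$ of candidates through a site is finite because $\alpha<1$. A candidate with long gaps is then kept with probability $e^{-3\nu}+o(1)$. Equation (13) is exact for this state, and the two-block averages above apply with an extra factor $e^{-3\nu}(u+v)^\alpha$. Taking $L\to\infty$ first, $\bar I/l^\alpha$ and $\bar{\mathcal E}/l^\alpha$ converge to functions of $x$ that decay as $x^{\alpha-2}$ and $x^\alpha f(x)$.

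The value $\alpha=1$ excluded by Theorem 1 is therefore the exact threshold. For pure states, $\mathcal E_{AB}\le\mathcal E_A$ and $I_{AB}\le2\mathcal E_A$, so logarithmic self entanglement excludes every $\alpha>0$.

## Discussion

We have turned the scale invariance reported in Ref. [5] into exact statements about long chains. The mutual information per site cannot collapse over an unbounded range of sizes, in the Heisenberg chain or in any other. The negativity per site can do so only through components of vanishing weight. Without the division by block size, exponential negativity, inverse-square mutual information and logarithmic self entanglement coexist throughout the spectrum of an interacting nearest-neighbour chain.

The solution also shows what the two probes measure. The mutual information counts linked pairs and depends on the resonances only through $c$. It has the random singlet form [7], and its exponent equals the fitted value of two. The negativity counts whole resonances, and its tail measures how rare the lopsided ones are. Its decay length is not universal within our family.

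Two limitations remain. We have not excluded the unsmoothed negativity law, taken alone, for the Heisenberg chain, and Theorem 2(b) shows that doing so requires information about its Hamiltonian. Our solvable chain has strongly correlated, hierarchical couplings, and we do not claim that it borders a thermal phase.

Whether generic disorder selects the form (8)–(9) is open. Simulations can test this by looking for a collapse of $\bar{\mathcal E}$ and $\bar I$ themselves at $l\ll L$, with the amplitude of $\bar I$ equal to the coefficient of $\ln l$ in $\bar{\mathcal E}_A$.
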